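\documentclass[pra,twocolumn,10pt]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\D}{\mathcal{D}}
\newcommand{\B}{\mathcal{B}}

\begin{document}

\title{Stability of quadratic-cubic fractional solitons down to the critical L\'{e}vy index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider one-dimensional solitons (quantum droplets) formed by fractional diffraction, with L\'{e}vy index $0<\alpha <2$, and competing quadratic attraction and cubic repulsion. We prove that there is exactly one ground state at each chemical potential $-2/9<\mu <0$, and derive an explicit bound for the slope of its norm, $N(\mu )$, valid along the entire family. The bound shows that all the ground states satisfy the Vakhitov-Kolokolov criterion at $\alpha \geq 1/2$. They are stable, and each one is the unique energy minimizer for its norm. The threshold is sharp, as small-amplitude solitons are unstable at $1/3<\alpha <1/2$. An explicit stability interval, containing $-2/9<\mu \leq -1/6$, persists at all $\alpha <1/2$. We also show that the length of flat-top solitons diverges as $(\mu +2/9)^{-1/\alpha }$, rather than logarithmically, and find the exact coefficient. The main step is to express $dN/d\mu $ through the response of the soliton to a uniform source, which changes its sign only once on the half-line.
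\end{abstract}

\maketitle

\section{Introduction}

The stability of fundamental solitons of the nonlinear Schr\"{o}dinger equation (NLSE) is governed by the Vakhitov-Kolokolov (VK) criterion, $dN/d\mu <0$, where $N$ is the norm and $\mu $ the chemical potential \cite{VK,Weinstein,GSS}. The criterion is easy to check if the solitons are known explicitly or are related by scaling. Neither is the case when two nonlinear terms are combined with fractional diffraction, which describes particles performing L\'{e}vy flights \cite{Laskin} and can be emulated in optics \cite{Longhi,Liu}.

A model of this type was proposed by Zeng \textit{et al.} \cite{Zeng}. It includes diffraction with L\'{e}vy index (LI) $\alpha $, the cubic mean-field term, and the attractive quadratic Lee-Huang-Yang term, which creates one-dimensional quantum droplets \cite{PA,AM}. For the purely quadratic nonlinearity, Ref.~\cite{Zeng} obtained the scaling law $N\propto (-\mu )^{2-1/\alpha }$, which meets the VK criterion at $\alpha >1/2$, and identified quasi-Townes solitons at $\alpha =1/2$. For the competing quadratic-cubic (QC) nonlinearity, this law applies only at $\mu \rightarrow 0$. The opposite end of the family was described, by analogy with $\alpha =2$, as consisting of stable flat-top solitons of a logarithmically large length.

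Rigorous results for competing terms are available for the usual diffraction, both in one dimension \cite{Ohta} and in higher ones, where the monotonicity of the norm conjectured in Ref.~\cite{LRN} has just been established \cite{Mono,Hajaiej}. For the fractional NLSE with a single power, uniqueness and nondegeneracy of ground states are due to Frank, Lenzmann, and Silvestre \cite{FL,FLS}. Fall and Weth \cite{FW} extended them to all positive solutions of the quadratic equation. The work closest to ours is that of Jiang, Zeng, and Zhou \cite{JZZ}, who proved by a convexity method that the positive soliton with a given norm is unique at $\alpha \geq 1$, for a class of purely self-focusing nonlinearities. Their hypotheses exclude the competing terms, although the method may well adapt to them at $\alpha \geq 1$. For nonlinearities without scaling invariance, they leave the case $\alpha <1$ open, and note that the monotonicity of the norm had not been established at any $\alpha <2$.

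Here we prove the VK criterion for the whole family of QC ground states in the sharp range $\alpha \geq 1/2$. It follows from an inequality that holds for all $\alpha $ and $\mu $, and reproduces the scaling exponent of Ref.~\cite{Zeng} at $\mu \rightarrow 0$. We borrow from Ref.~\cite{FL} the counting of nodal domains in the half-plane and the continuation in $\alpha $. Testing the linearized equation with scaling modes is classical too \cite{Kwong,FL}. The new element is to apply these tools to a solution of the linearized equation that is driven by a uniform source and does not decay.

The model, the main result, and basic identities are presented in Sec.~\ref{sec2}. The slope of $N(\mu )$ is estimated in Sec.~\ref{sec3}. Section~\ref{sec4} constructs the family and treats its two limits and its stability, and Sec.~\ref{sec5} gives the conclusions.

\section{The model and main result}
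\label{sec2}

\subsection{Basic equations}

By rescaling, the free-space model of Ref.~\cite{Zeng} with competing nonlinearities takes the form
\begin{equation}
i\Psi _{t}=\D\Psi -|\Psi |\Psi +|\Psi |^{2}\Psi ,\quad \D=\tfrac{1}{2}(-\partial _{x}^{2})^{\alpha /2}.  \label{NLSE}
\end{equation}
We set $\Psi =U(x)e^{-i\mu t}$ and $\omega \equiv -\mu >0$, which gives
\begin{equation}
\D U=f(U)\equiv -\omega U+U^{2}-U^{3}.  \label{stat}
\end{equation}
By a \textit{soliton} we mean a positive continuous solution of Eq.~(\ref{stat}) vanishing at infinity. Integrals without limits are taken over the real axis, and $\langle \cdot ,\cdot \rangle $ is the $L^{2}$ product. We write
\begin{gather*}
M=\int U,\quad N=\int U^{2},\quad P=\int U^{3},\quad Q=\int U^{4}, \\
T=\langle U,\D U\rangle ,\qquad E=T-\tfrac{2}{3}P+\tfrac{1}{2}Q.
\end{gather*}
The norm $N$ and energy $E$, with $|\Psi |$ in the nonlinear terms, are the dynamical invariants of Eq.~(\ref{NLSE}).

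Perturbations $\sim e^{\lambda t}$ of the real and imaginary parts of $U$ obey
\begin{gather}
\lambda a=L_{-}b,\qquad \lambda b=-La,  \label{BdG} \\
L=\D-f^{\prime }(U)=\D+\omega -2U+3U^{2},  \notag \\
L_{-}=\D+\omega -U+U^{2}.  \notag
\end{gather}
The soliton is linearly stable if all eigenvalues $\lambda $ are imaginary. Following Ref.~\cite{FLS}, we call it a \textit{ground state} if $L$ has exactly one negative eigenvalue. This class contains all linearly stable solitons, see Sec.~\ref{stab}.

\subsection{The main result}

\noindent \textbf{Theorem.} \textit{Let $0<\alpha <2$.}

(i) \textit{At each $\omega \in (0,2/9)$ there is exactly one ground state, up to translations. It depends smoothly on $\omega $, and $U^{\prime }$ spans the kernel of $L$. There are no solitons at $\omega \geq 2/9$.}

(ii) \textit{Along the entire family,}
\begin{equation}
\frac{\omega }{N}\frac{dN}{d\omega }>\frac{2\alpha -1+3(2-3\alpha )\omega }{\alpha (1-3\omega )}.  \label{main}
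\end{equation}

(iii) \textit{If $\alpha \geq 1/2$, then $dN/d\mu <0$ everywhere and all ground states are linearly stable. The norm takes each value in $(N_{0},\infty )$ once, where $N_{0}=0$ at $\alpha >1/2$, and $N_{0}$ is the quasi-Townes norm at $\alpha =1/2$. Each ground state is the only minimizer of $E$ for its norm, up to translations and phase shifts. It is orbitally stable in $H^{\alpha /2}$, among solutions that are continuous in this space and conserve $N$ and $E$.}

(iv) \textit{If $\alpha <1/2$, the ground states with}
\begin{equation}
\frac{1-2\alpha }{6-9\alpha }\leq \omega <\frac{2}{9}  \label{window}
\end{equation}
\textit{are linearly stable. If $1/3<\alpha <1/2$, those with sufficiently small $\omega $ are unstable.}

(v) \textit{At $\delta \equiv \mu +2/9\rightarrow 0$, the full width at half maximum and the norm are}
\begin{equation}
l\simeq \left[ \frac{\Gamma (\alpha )\sin (\pi \alpha /2)}{\pi \delta }\right] ^{1/\alpha },\qquad N\simeq \frac{4}{9}\,l,  \label{flat}
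\end{equation}
\textit{where $\simeq $ means that the ratio tends to one.}

\subsection{Known properties of the fractional diffraction}

The proof relies on the following facts.

(a) With $A=\Gamma (\alpha )\sin (\pi \alpha /2)/(2\pi )$,
\begin{align}
\D\phi (x)& =\alpha A\ \mathrm{p.v.}\!\int \frac{\phi (x)-\phi (y)}{|x-y|^{1+\alpha }}dy,  \label{kernel} \\
\langle \phi ,\D\phi \rangle & =\frac{\alpha A}{2}\iint \frac{|\phi (x)-\phi (y)|^{2}}{|x-y|^{1+\alpha }}dxdy.  \label{form}
\end{align}
In particular, $\langle \phi _{+},\D\phi _{-}\rangle <0$ for a sign-changing $\phi $, where $\phi _{\pm }=\max (\pm \phi ,0)$. For a bounded potential $V$, an eigenvalue at the bottom of the spectrum of $\D+V$ is simple and has a positive eigenfunction \cite{FL}.

(b) For $m>0$, $(\D+m)^{-1}$ is the convolution with a positive even function $G_{m}$, strictly decreasing in $|x|$. It satisfies $\int G_{m}=1/m$ and $G_{m}\leq C|x|^{-1-\alpha }$, and belongs to $L^{r}$ if $0\leq 1-1/r<\alpha $ \cite{FLS}. As $G_{m}$ is the Laplace transform in time of the $\alpha $-stable probability density, it depends continuously on $(\alpha ,m)$ in $L^{1}$. The convolution gains $\alpha $ derivatives. By iteration, bounded solutions of Eq.~(\ref{stat}) have bounded derivatives of all orders, locally uniformly in the parameters.

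(c) Let $U$ be a smooth positive solution of $\D U=f(U)$ vanishing at infinity, where $f$ is smooth and $f^{\prime }\leq 0$ near zero. Then $U$ is symmetric and decreasing about some point \cite{ChenLi}. We place this point at $x=0$.

(d) If $V$ is bounded and the second eigenvalue of $\D+V$ lies below the essential spectrum, then an even eigenfunction belonging to it changes sign exactly once at $x>0$ \cite{FL}.

(e) A function $\phi \in H^{\alpha /2}$ has an extension $\Phi (x,y)$ to $y>0$, given by the convolution with a probability density $\propto y^{\alpha }(x^{2}+y^{2})^{-(1+\alpha )/2}$. The extension is real analytic and, with a constant $\kappa (\alpha )>0$, satisfies
\begin{equation*}
\nabla \cdot (y^{1-\alpha }\nabla \Phi )=0,\qquad -\kappa y^{1-\alpha }\Phi _{y}|_{y=0}=\D\phi .
\end{equation*}
Any function $Y(x,y)$ with boundary value $\phi $ obeys
\begin{equation}
\kappa \iint_{y>0}y^{1-\alpha }|\nabla Y|^{2}\geq \langle \phi ,\D\phi \rangle ,  \label{trace}
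\end{equation}
with equality only for $Y=\Phi $ \cite{CS,FL}.

(f) At $1/3<\alpha <2$, the quadratic equation $\D v+v=v^{2}$ has exactly one even positive solution $v_{0}\in H^{\alpha /2}$ \cite{FW}. It is smooth and integrable. Its linearization has one negative eigenvalue, and the kernel is spanned by $v_{0}^{\prime }$ \cite{FL}. The quasi-Townes norm is $\int v_{0}^{2}$ at $\alpha =1/2$.

\subsection{Integral relations for solitons}
\label{ident}

Let $U$ be any soliton, with amplitude $U_{0}=U(0)$. Equation (\ref{kernel}) gives $f(U_{0})>0$, hence $\omega <U_{0}<1$. The odd function $\varphi =-U^{\prime }$ satisfies, for any $m>0$,
\begin{equation}
\varphi (x)=\!\int_{0}^{\infty }\![G_{m}(x-y)-G_{m}(x+y)][m+f^{\prime }(U)]\varphi \,dy.  \label{odd}
\end{equation}
Taking $m$ large shows that $\varphi >0$ at $x>0$. Define $R>0$ by $U(R)=\omega /2$. Then $(\D+\omega /2)U\leq \mathbf{1}_{[-R,R]}$, so that
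\begin{equation}
U\leq G_{\omega /2}\ast \mathbf{1}_{[-R,R]},\qquad M\leq 4R/\omega .  \label{tail}
\end{equation}
Thus $U$ and $U^{\prime }=G_{\omega }\ast \lbrack (2U-3U^{2})U^{\prime }]$ are $O(|x|^{-1-\alpha })$, and $U$ belongs to all Sobolev spaces $H^{k}$. The function $xU^{\prime }\leq 0$ is bounded and has integral $-M$, hence it lies in $L^{1}\cap L^{2}$.

Equation (\ref{stat}) and its derivatives with respect to translation and dilation give
\begin{equation}
LU=2U^{3}-U^{2},\quad LU^{\prime }=0,\quad L(xU^{\prime })=\alpha f(U).  \label{modes}
\end{equation}
The essential spectrum of $L$ and $L_{-}$ is $[\omega ,\infty )$. As the zero mode $U^{\prime }$ changes sign, $L$ always has a negative eigenvalue, by (a). As $L_{-}U=0$ and $U>0$, the operator $L_{-}$ is nonnegative, with the kernel spanned by $U$. Therefore
\begin{equation}
\langle \phi ,L\phi \rangle \geq \int U(2U-1)\phi ^{2}.  \label{lower}
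\end{equation}

Integrating Eq.~(\ref{stat}) with weights $1$ and $U$ yields $\omega M=N-P$ and $T+\omega N=P-Q$. The equality $\langle U,L(xU^{\prime })\rangle =\langle LU,xU^{\prime }\rangle $ is the virial relation, $\alpha T=P/3-Q/2$. Together, they imply
\begin{align}
\omega M& =(1-3\omega )N+3(2\alpha -1)T,  \label{M} \\
\omega N& =(3\alpha -1)T+Q/2,  \label{N} \\
E& =\alpha T-\omega N=(1-2\alpha )T-Q/2.  \label{E}
\end{align}

We also need the balance of forces acting on one half of the soliton, which is a form of the Hamiltonian identity of Ref.~\cite{CabreSire}. Integration by parts in Eq.~(\ref{kernel}) gives
\begin{equation}
\D U(x)=A\ \mathrm{p.v.}\!\int \frac{\mathrm{sgn}(x-y)}{|x-y|^{\alpha }}U^{\prime }(y)dy.  \label{parts}
\end{equation}
We multiply this by $\varphi (x)$ and integrate over $x>0$. The contribution of $y>0$ vanishes by antisymmetry. (The principal value commutes with the integration, as $\varphi \mathbf{1}_{x>0}$ is Lipschitz and integrable.) What remains is
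\begin{equation}
F(U_{0})=A\int_{0}^{\infty }\!\!\int_{0}^{\infty }\frac{\varphi (x)\varphi (y)}{(x+y)^{\alpha }}dxdy>0,  \label{force}
\end{equation}
where, with $\delta =2/9-\omega $,
\begin{equation}
F(z)=\int_{0}^{z}f=\frac{z^{2}}{2}\left[ \delta -\frac{1}{2}\left( z-\frac{2}{3}\right) ^{2}\right] .  \label{F}
\end{equation}
Hence solitons exist only at $\omega <2/9$. For a bounded monotone solution of Eq.~(\ref{stat}), the same calculation on the whole axis gives
\begin{equation}
F(U(-\infty ))=F(U(+\infty )).  \label{front}
\end{equation}

Lastly, let $\phi \in H^{\alpha }$ and $L\phi \in L^{1}$. Then $\phi =G_{\omega }\ast \lbrack L\phi +(2U-3U^{2})\phi ]$ is integrable. So is $\D\phi $, whose Fourier transform vanishes at the origin. Therefore
\begin{equation}
\int L\phi =-\int f^{\prime }(U)\phi .  \label{const}
\end{equation}

\section{The VK criterion for the QC nonlinearity}
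\label{sec3}

Throughout this section, $U$ is an arbitrary ground state.

\subsection{Absence of additional zero modes}
\label{nondeg}

The only negative eigenvalue of $L$ has an even eigenfunction, so an odd zero mode $\phi $ minimizes $\langle \phi ,L\phi \rangle $ among odd functions. Since $|x-y|<x+y$ at $x,y>0$, replacing $\phi $ by $\mathrm{sgn}(x)|\phi |$ strictly lowers expression (\ref{form}), unless $\phi $ has a fixed sign at $x>0$. Thus no nonzero odd zero mode is orthogonal to $U^{\prime }$, and all of them are multiples of $U^{\prime }$.

Suppose that $\phi \neq 0$ is an even zero mode. Zero is the second eigenvalue of $L$. By (d), after choosing the overall sign,
\begin{equation}
(U-s)\phi \geq 0  \label{sign0}
\end{equation}
for some level $s$. Because $\omega <1/4$, the cubic $f$ has critical points $c_{1}<c_{2}$ with $f(c_{1})<0<f(c_{2})$, and $f^{\prime }>0$ exactly on $(c_{1},c_{2})$. By (a), $\langle \phi _{\pm },L\phi _{\pm }\rangle =\langle \phi _{+},\D\phi _{-}\rangle <0$. Hence each of the sets $\{\phi >0\}$ and $\{\phi <0\}$ contains points with $f^{\prime }(U)>0$, and so $c_{1}<s<c_{2}$.

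By Eqs.~(\ref{modes}) and (\ref{const}), the linear functional $p\mapsto \int \phi \,p(U)$ vanishes on the polynomials $f(z)$, $f^{\prime }(z)$, and $f(z)-zf^{\prime }(z)=2z^{3}-z^{2}$. They span a three-dimensional subspace of the four-dimensional space of cubic polynomials. This fixes the functional up to a constant $\gamma $:
\begin{equation*}
\int \phi \,p(U)=\gamma \left[ f(c_{2})p(c_{1})-f(c_{1})p(c_{2})\right] .
\end{equation*}
For $p=(z-s)(z-c_{j})^{2}$ the left-hand side is positive, by Eq.~(\ref{sign0}). The choice $j=1$ gives $\gamma >0$, while $j=2$ gives $\gamma <0$. This contradiction shows that $L$ is invertible on even functions.

It follows that the ground state can be continued in the parameters. Let $\B$ be the space of even, continuous, integrable functions vanishing at infinity, with norm $\Vert \cdot \Vert _{1}+\Vert \cdot \Vert _{\infty }$. We write Eq.~(\ref{stat}) in $\B$ as
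\begin{equation}
U-G_{\omega }\ast (U^{2}-U^{3})=0.  \label{IFT}
\end{equation}
Its linearization is the identity minus a compact operator and has no kernel, hence it is invertible. The implicit-function theorem gives a locally unique solution, continuous in $\alpha $ and smooth in $\omega $. It satisfies $U<1$, so it is positive by Eq.~(\ref{IFT}). The resolvent of $L$ is norm continuous in the parameters, and the simple eigenvalue zero is kept in place by the mode $U^{\prime }$. The continued solution is therefore again a ground state. Its derivative $w=\partial U/\partial \omega $ satisfies
\begin{equation}
Lw=-U,\qquad dN/d\omega =2\langle U,w\rangle .  \label{w}
\end{equation}

\subsection{The response to a uniform source}

The oscillation theorem (d) gives no information about $w$. We work instead with the smooth even function
\begin{equation}
h=\omega ^{-1}\left[ 1+L^{-1}(2U-3U^{2})\right] ,  \label{h}
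\end{equation}
which solves $Lh=1$ and tends to $1/\omega $ at infinity. Equation (\ref{const}) and the symmetry of $L$ give
\begin{equation}
\int hL\phi =\int \phi \qquad (\phi \in H^{\alpha },\ L\phi \in L^{1}).  \label{dual}
\end{equation}
We claim that
\begin{equation}
(U-s)h\leq 0\quad \text{for some }s\in (0,1/2).  \label{key}
\end{equation}

First, $h$ takes negative values. Indeed, let $\nu <0$ be the lowest eigenvalue of $L$, with eigenfunction $\phi _{1}>0$. It is integrable, since $\phi _{1}=G_{\omega -\nu }\ast \lbrack (2U-3U^{2})\phi _{1}]$, and Eq.~(\ref{dual}) gives $\nu \int h\phi _{1}=\int \phi _{1}>0$.

Next, the uniform source can be removed in the half-plane. Let $H$ be the extension of $h$ defined in (e), the constant $1/\omega $ being extended as a constant, and set
\begin{equation}
Z(x,y)=H(x,y)+\frac{y^{\alpha }}{\kappa \alpha }.  \label{Z}
\end{equation}
The added term solves the bulk equation, vanishes at $y=0$, and contributes $-1$ to the boundary flux. Hence $Z(x,0)=h(x)$, and $Z$ solves the \emph{homogeneous} problem
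\begin{equation}
\nabla \cdot (y^{1-\alpha }\nabla Z)=0,\quad -\kappa y^{1-\alpha }Z_{y}|_{y=0}=f^{\prime }(U)h.  \label{hom}
\end{equation}
The function $Z$ is continuous at $y\geq 0$, and $y^{1-\alpha }|\nabla Z|^{2}$ is integrable on bounded sets. Moreover, $Z>0$ outside a bounded set, because $H$ is bounded and tends to $1/\omega $ at $|x|\rightarrow \infty $, uniformly for bounded $y$.

Consider the nodal domains of $Z$, i.e., the connected components of $\{Z\neq 0\}$ in the closed half-plane. If $O$ is a bounded one, then $Y=Z\mathbf{1}_{O}$ is a compactly supported test function of finite energy, and Eq.~(\ref{hom}) gives
\begin{equation}
\kappa \iint_{y>0}y^{1-\alpha }|\nabla Y|^{2}=\int f^{\prime }(U)\,Y(x,0)^{2}dx.  \label{zero}
\end{equation}
Different domains are disjoint, so this equality also holds for any nonzero linear combination $Y$ of such functions. Having compact support, $Y$ is not analytic, and inequality (\ref{trace}) is strict for it. Its boundary value $\phi $ therefore satisfies
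\begin{equation}
\langle \phi ,L\phi \rangle <0.  \label{neg}
\end{equation}
Two bounded domains would thus make $L$ negative on a two-dimensional space, which is impossible for a ground state. The set $\{Z<0\}$ is bounded and nonempty. We conclude that it is connected, and that $\{Z>0\}$ has no bounded component.

Suppose now that $h(x_{1})>0>h(x_{2})$ with $0\leq x_{1}<x_{2}$. By evenness and connectedness, the points $(\pm x_{2},0)$ are joined by a simple arc in $\{Z<0\}$, which may be chosen to meet $y=0$ only at its ends. By the Jordan theorem, the arc separates $(x_{1},0)$ from infinity. This produces a bounded component of $\{Z>0\}$, a contradiction.

Consequently, with $r=\sup \{x:h(x)<0\}$, we have $h\leq 0$ at $|x|\leq r$ and $h\geq 0$ at $|x|\geq r$. This is inequality (\ref{key}) with $s=U(r)$. Finally, Eq.~(\ref{neg}) applies to $\phi =h_{-}$. By Eq.~(\ref{lower}), $U<1/2$ at some point where $h<0$. Hence $s<1/2$, and the claim is proved.

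\subsection{The slope of the norm}

Let $n_{k}=\int hU^{k}$. Substituting $\phi =U$ and $\phi =xU^{\prime }$ in Eq.~(\ref{dual}), we obtain
\begin{equation}
n_{2}=2n_{3}-M,\qquad \omega n_{1}=n_{3}+(1/\alpha -1)M.  \label{moments}
\end{equation}
Integrating inequality (\ref{key}) with weight $U^{2}$ gives $n_{3}\leq sn_{2}=s(2n_{3}-M)$, that is,
\begin{equation}
n_{3}\leq -\frac{sM}{1-2s}<0.  \label{n3}
\end{equation}

For the QC nonlinearity, $h$ is directly related to $w$. By Eq.~(\ref{modes}), $L(U+2xU^{\prime }/\alpha )=U^{2}-2\omega U$. Together with Eq.~(\ref{w}), this turns definition (\ref{h}) into
\begin{equation}
\omega h=1-2(1-3\omega )w-3\left( U+\frac{2}{\alpha }xU^{\prime }\right) .
\end{equation}
We multiply by $U$, integrate, and eliminate $n_{1}$ by means of Eq.~(\ref{moments}):
\begin{equation*}
(1-3\omega )\frac{dN}{d\omega }=\left( 2-\frac{1}{\alpha }\right) M+3\left( \frac{1}{\alpha }-1\right) N-n_{3}.
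\end{equation*}
Substituting $M$ from Eq.~(\ref{M}), we arrive at the exact relation
\begin{align}
\alpha \omega (1-3\omega )\frac{dN}{d\omega }={}& \left[ 2\alpha -1+3(2-3\alpha )\omega \right] N  \notag \\
& +3(2\alpha -1)^{2}T-\alpha \omega n_{3}.  \label{exact}
\end{align}
The second line is positive by Eq.~(\ref{n3}), which proves inequality (\ref{main}).

The square bracket in Eq.~(\ref{exact}) is linear in $\omega $. It equals $2\alpha -1$ at $\omega =0$ and $1/3$ at $\omega =2/9$. Therefore $dN/d\omega >0$ for all ground states at $\alpha \geq 1/2$, and in interval (\ref{window}) at $\alpha <1/2$.

\section{The soliton family and its stability}
\label{sec4}

\subsection{Continuation of the ground states}
\label{cont}

Take solitons $U_{n}$ with parameters $(\alpha _{n},\omega _{n})\rightarrow (\alpha ,\omega )$, where $0<\alpha <2$ and $0<\omega \leq 2/9$. Let $R_{n}$ be the radii defined in Sec.~\ref{ident}. Along a subsequence, one of two cases occurs.

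If $R_{n}$ is bounded, then (b) and Eq.~(\ref{tail}) give uniform bounds on the derivatives and tails. Hence $U_{n}$ converges in $\B$. The limit is a soliton, as $U_{n}(0)>\omega _{n}$. In particular, $\omega <2/9$.

If $R_{n}\rightarrow \infty $, then $U_{n}(R_{n}+x)$ converges locally, with its derivatives, to a bounded nonincreasing solution of Eq.~(\ref{stat}), equal to $\omega /2$ at $x=0$. Its limits at $\pm \infty $ are zeros of $f$. Positive zeros of $f$ exceed $\omega $, so the limits are $0$ and some $z>0$. By Eq.~(\ref{front}), $z$ is a double zero of $F$. According to Eq.~(\ref{F}), this requires $\omega =2/9$ and $z=2/3$.

Thus the solitons form a compact set when $(\alpha ,\omega )$ ranges over a compact part of the rectangle $(0,2)\times (0,2/9)$. A limit of ground states is a ground state, because a second negative eigenvalue would persist under small perturbations. Combined with the unique local continuation of Sec.~\ref{nondeg}, this shows that the number of ground states is finite and constant over the rectangle. It also shows that each of them lies on a smooth branch covering $0<\omega <2/9$, and that different branches do not meet.

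\subsection{The small-amplitude limit}
\label{small}

To count the branches, fix any $\alpha >1/3$ and substitute $U=\omega v(\omega ^{1/\alpha }x)$:
\begin{equation}
\D v+v=v^{2}-\omega v^{3}.  \label{v}
\end{equation}
By (f) and the argument of Sec.~\ref{nondeg}, a locally unique branch of ground states $v_{\omega }$ starts from $v_{0}$, and it is smooth up to $\omega =0$. We show that any branch of ground states coincides with it.

The functional $E+\omega N$ is stationary at $U$, and its value is $\alpha T$ by Eq.~(\ref{E}). Hence $dT/d\omega =N/\alpha $ along any branch. For $\tau =\omega ^{1/\alpha -3}T$, Eq.~(\ref{N}) then gives
\begin{equation*}
\omega \frac{d\tau }{d\omega }=\frac{\omega ^{1/\alpha -3}Q}{2\alpha }>0.
\end{equation*}
Being positive and increasing, $\tau $ is bounded at $\omega \rightarrow 0$, and $\omega \,d\tau /d\omega \rightarrow 0$ along some sequence $\omega _{n}\rightarrow 0$. Since $\omega N<P=3\alpha T+3Q/2$, the corresponding profiles $v_{n}$ are bounded in $L^{2}$ and $L^{3}$.

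Choose $q$ with $\max (3/2,1/\alpha )<q<3$. From $v_{n}\leq G_{1}\ast v_{n}^{2}$ and (b),
\begin{equation*}
\Vert v_{n}\Vert _{\infty }\leq C\Vert v_{n}^{2}\Vert _{q}\leq C\Vert v_{n}\Vert _{\infty }^{2-3/q}\Vert v_{n}\Vert _{3}^{3/q}.
\end{equation*}
As $2-3/q<1$, the profiles are uniformly bounded. By monotonicity $v_{n}\leq C|x|^{-1/2}$, so $v_{n}\leq 1/2$ outside a fixed interval $I$, and $v_{n}\leq CG_{1/2}\ast \mathbf{1}_{I}$. Also, $v_{n}(0)>1$. A subsequence therefore converges in $\B$ to a positive solution of Eq.~(\ref{v}) with $\omega =0$, which is $v_{0}$ by (f). By the local uniqueness, the branch is $v_{\omega }$.

The number of ground states is thus one in the whole rectangle, including $\alpha \leq 1/3$. This completes the proof of (i) and (ii). In addition, at $\alpha >1/3$,
\begin{equation}
N=\omega ^{2-1/\alpha }\int v_{\omega }^{2},  \label{scaling}
\end{equation}
where the integral is smooth and positive up to $\omega =0$. This gives the limits $N_{0}$ stated in (iii), and shows that $dN/d\omega <0$ at small $\omega $ if $1/3<\alpha <1/2$.

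\subsection{Flat-top solitons}

Fix $\alpha $ and let $\delta \rightarrow 0$. It suffices to prove Eq.~(\ref{flat}) along a subsequence of an arbitrary sequence. By Sec.~\ref{cont}, we may assume that $R\rightarrow \infty $ and that $U(R+x)$ converges to a front connecting $2/3$ and $0$. Equations (\ref{force}) and (\ref{F}) give $U_{0}\rightarrow 2/3$, hence $l\simeq 2R$.

For any $\varepsilon >0$ there is a fixed $B$ such that, at small $\delta $, one has $|U-2/3|<\varepsilon $ at $|x|<R-B$ and $U<\varepsilon $ at $|x|>R+B$. The latter region contributes at most $\varepsilon M\leq 4\varepsilon R/\omega $ to the norm. Therefore $N\simeq 4l/9$.

At $\omega =2/9$ one has $f^{\prime }(0)=f^{\prime }(2/3)=-2/9$. For a suitable $B$, the factor $1/9+f^{\prime }(U(y))$ is thus negative at all $y>0$ with $|y-R|>B$. Equation (\ref{odd}) with $m=1/9$ then gives
\begin{equation}
0<\varphi (x)\leq C(1+|x-R|)^{-1-\alpha },\qquad x>0,  \label{edge}
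\end{equation}
with $C$ independent of $\delta $. The square $x,y<R/2$ contributes $O(R^{-3\alpha })$ to the integral in Eq.~(\ref{force}). Elsewhere $2R/(x+y)\leq 4$, and dominated convergence in the variables $x-R$ and $y-R$ yields
\begin{equation}
F(U_{0})\simeq (4/9)A(2R)^{-\alpha }.  \label{FR}
\end{equation}

It remains to estimate $U_{0}-2/3$. Let $\chi $ be a smooth function supported in $(-1/2,1/2)$, with $\int \chi =1$. Then
\begin{equation*}
\int \chi \left( \frac{x}{R}\right) f(U)\frac{dx}{R}=R^{-\alpha }\!\int U\,(\D\chi )\left( \frac{x}{R}\right) \frac{dx}{R}=O(R^{-\alpha }).
\end{equation*}
By Eq.~(\ref{edge}), $U=U_{0}+O(R^{-\alpha })$ at $|x|<R/2$, so $f(U_{0})=O(R^{-\alpha })$. Since $f(z)=z[\delta -(z-1/3)(z-2/3)]$, we find $U_{0}-2/3=O(\delta +R^{-\alpha })$. The square of this quantity is negligible when Eq.~(\ref{F}) is substituted in Eq.~(\ref{FR}). The result is $\delta \simeq 2Al^{-\alpha }$, which proves (v).

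The power law reflects the long-range attraction between the two edges of the droplet. Its strength $A$ vanishes at $\alpha =2$, and only in that case does the logarithmic law quoted in Ref.~\cite{Zeng} apply.

\subsection{Stability and minimization of the energy}
\label{stab}

The remaining steps follow the standard scheme \cite{VK,Weinstein,GSS,CL}. By Eq.~(\ref{w}), $\langle w,Lw\rangle =-\frac{1}{2}dN/d\omega $, and $\langle w,L\phi \rangle =0$ for all $\phi \perp U$. If $dN/d\omega >0$, then $w$ accounts for the only negative direction of $L$. Hence $L\geq 0$ on $U^{\perp }$, and its quadratic form vanishes there only on multiples of $U^{\prime }$.

An eigenmode of Eq.~(\ref{BdG}) with $\lambda \neq 0$ has $a\perp U$ and $\langle b,L_{-}b\rangle >0$, and satisfies
\begin{equation*}
\langle a,La\rangle =-(\lambda /\lambda ^{\ast })\langle b,L_{-}b\rangle .
\end{equation*}
The left-hand side is nonnegative, so $\lambda $ is imaginary.

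Conversely, a real eigenvalue $\lambda >0$ exists if the form of $L$ takes a negative value on $U^{\perp }$ \cite{VK,Grillakis}. This happens if $dN/d\omega <0$, and also for any soliton with two or more negative eigenvalues of $L$. The linear-stability statements in (iii) and (iv) now follow from Eqs.~(\ref{exact}) and (\ref{scaling}).

Let $\alpha \geq 1/2$. Then $H^{\alpha /2}\subset L^{3}\cap L^{4}$, and $E$ is a $C^{2}$ functional on $H^{\alpha /2}$. The essential spectra begin at $\omega >0$, so $L$ is coercive on $\{U,U^{\prime }\}^{\perp }$, and $L_{-}$ on $U^{\perp }$. These are the conditions under which $E+\omega N$ is a Lyapunov functional, modulo translations and phase shifts \cite{Weinstein,GSS}. This gives the orbital stability stated in (iii).

Finally, fix $N>N_{0}$. There is exactly one ground state with this norm, and by Eq.~(\ref{E}) the infimum $E_{\min }$ of the energy is negative. Since $E\geq T+Q/4-4N/9$, a minimizing sequence is bounded in $H^{\alpha /2}\cap L^{4}$. By rearrangement, it may be taken symmetric and decreasing. It is then dominated by $C\min (|x|^{-1/4},|x|^{-1/2})\in L^{3}$, and a subsequence converges in $L^{3}$ to a function $\phi $ with $E[\phi ]\leq E_{\min }$ and $0<N[\phi ]\leq N$. If $\theta =N/N[\phi ]$ exceeded one, $\phi (x/\theta )$ would have norm $N$ and energy below $\theta E[\phi ]<E_{\min }$. Hence the minimum is attained.

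Let $\Psi $ be any minimizer. By Eq.~(\ref{form}), it has a constant phase, and $\phi =|\Psi |$ is a minimizer too. It solves Eq.~(\ref{stat}) with some multiplier $\omega $. Stationarity under norm-preserving dilations gives the virial relation, so that $\omega N=\alpha T-E>0$. Testing the equation with $(\phi -1)_{+}$ shows that $\phi \leq 1$, hence $\phi =G_{\omega }\ast (\phi ^{2}-\phi ^{3})$ is a soliton. Its operator $L$ is nonnegative on $\phi ^{\perp }$, by minimality. Thus $\phi $ is a translate of the ground state with norm $N$, which completes the proof of the theorem.

\section{Conclusion}
\label{sec5}

We have shown that the fractional NLSE with the competing QC nonlinearity has a single family of ground states at every LI, filling the interval $-2/9<\mu <0$. The scaling law of the quadratic model extends to this family as inequality (\ref{main}). As a result, all the ground states are stable at $\alpha \geq 1/2$. In particular, at $\alpha =1/2$ the cubic repulsion turns the degenerate quasi-Townes solitons into a stable family, with exactly one member at each norm above the quasi-Townes value. At $\alpha <1/2$, stable droplets still occupy interval (\ref{window}). The length of flat-top droplets follows the power law (\ref{flat}).

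Some questions remain open. At $\alpha <1/2$, we have not determined how many times the stability changes outside interval (\ref{window}). We have not excluded positive solitons other than the ground states, although any such soliton is unstable. We have also not addressed the well-posedness of Eq.~(\ref{NLSE}) in the energy space, which is delicate at $\alpha \leq 1$, so the orbital stability refers to solutions for as long as they exist.

\end{document}
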